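\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Hc}{\mathcal{H}^{\mathrm{c}}}
\newcommand{\Q}{\mathcal{Q}^{\omega}}
\newcommand{\tv}{\boldsymbol{\theta}}
\newcommand{\ev}{\boldsymbol{\eta}}
\newcommand{\lv}{\boldsymbol{\lambda}}
\newcommand{\zd}{z^{\dagger}}
\newcommand{\perm}[1]{\mathfrak{S}_{#1}}
\newcommand{\scal}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of the operator expansion\\ for integrable quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
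\maketitle

\begin{abstract}
In integrable models with one species of scalar particle, Bostelmann and Cadamuro have expanded quadratic forms into normal-ordered monomials of Zamolodchikov operators, with coefficients given by a sum over contractions. We give a short proof of their theorem under the same hypotheses. It rests on one linear map $\Phi$ on quadratic forms, which adds a spectator particle. Summing the series amounts to applying $e^{\Phi}$, and forming the coefficients amounts to applying $e^{-\Phi}$. Symmetry, bounds and uniqueness of the coefficients then need no further combinatorics.
\end{abstract}

\section{Introduction}

Local observables in interacting quantum field theories are rarely available in closed form. For models with a factorizing scattering matrix in 1+1 dimensions, the form factor programme \cite{Smirnov} describes them by their matrix elements, while the construction of Lechner \cite{Lechner} obtains them indirectly from algebras localized in wedges. The two descriptions are linked by a series in the Zamolodchikov operators $\zd,z$ of the model,
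\begin{equation}\label{eq:intro}
 A=\sum_{m,n=0}^\infty\int\frac{d\tv\,d\ev}{m!\,n!}\,f^{[A]}_{m,n}(\tv,\ev)\,
 \zd(\theta_1)\cdots\zd(\theta_m)\,z(\eta_1)\cdots z(\eta_n).
\end{equation}

For the free field, this expansion is due to Araki \cite{Araki}. Its interacting version was suggested in \cite{Lashkevich,SchroerWiesbrock} and proved by Bostelmann and Cadamuro \cite[Thm.~3.8]{BC}; see also \cite{Cadamuro}. Their theorem covers quadratic forms that may be unbounded in energy and particle number, and it gives the $f^{[A]}_{m,n}$ explicitly as alternating sums over contractions, in a variant of a definition in \cite{Lechner}. It underlies their later work on local observables \cite{BCchar,BCexplicit}. An extension to more general Fock spaces is the subject of the thesis \cite{KK}. We know that work only from its abstract, and cannot compare its method with ours.

The proof in \cite{BC} works with the contraction sums throughout. It expresses their scattering factors by permutations, derives a composition law for them, proves the symmetry of the coefficients by distinguishing four cases, inverts the contraction sum, and computes the coefficients of the monomials by induction. The monomials and the coefficients are estimated separately. Our aim is to obtain the same theorem with only the first of these steps, one count of cosets, and one estimate.

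The idea is best seen in the free field. There, Berezin \cite{Berezin} attaches two generating functionals to an operator, one for its matrix elements and one for its normal-ordered coefficients, and they differ by a factor $e^{\scal{g}{h}}$. Such functionals are evaluated on product vectors $g^{\otimes m}$, $h^{\otimes n}$, which in general do not belong to the Hilbert space of an interacting model. Multiplication by $\scal{g}{h}$, however, has a counterpart in every model. It is the map
\begin{equation}\label{eq:idea}
 \Phi(X)=\int d\lambda\; z'^{\dagger}(\lambda)\,X\,z'(\lambda),
\end{equation}
where $z'$ annihilates the \emph{last} argument of a wave function, whereas $z$ annihilates the first. We will see that $e^{\Phi}X$ is the normal-ordered series whose coefficients are the matrix elements of $X$, and that the $f^{[A]}_{m,n}$ are the matrix elements of $e^{-\Phi}A$. Eq.~\eqref{eq:intro} thus reads
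\[
 A=e^{\Phi}\big(e^{-\Phi}A\big).
\]

Besides Berezin's formula, the argument has the following precursors. For bosons and fermions, tensoring with the identity and symmetrizing is a standard operation, dual to the partial traces that relate a state to its reduced density matrices \cite{Kummer,Lewin}. The identity $e^{\Phi}e^{-\Phi}=\mathrm{id}$ takes the place of the binomial cancellation in \cite[Prop.~3.5]{BC}. The permutations \eqref{eq:reps} below, and the evaluation of their scattering factors, are those of \cite[Lemma~3.1]{BC}; we include the proof. No result of \cite{BC} is assumed.

Sec.~\ref{sec:prelim} recalls the setting. Sec.~\ref{sec:expansion} contains the proof, leading up to Theorem~\ref{thm:main}, and Sec.~\ref{sec:outlook} adds some closing remarks.

\section{Preliminaries}\label{sec:prelim}

The definitions in this section are those of \cite{Lechner,BC}. We write $\D(\R^n)$ for the smooth functions of compact support, $\|\cdot\|$ for the $L^2$ norm, and $\overleftarrow{\ev}=(\eta_n,\dots,\eta_1)$. Distributions are denoted by their formal kernels.

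\subsection{Scattering functions}

Let $S:\R\to\mathbb{C}$ be smooth, with $S(-\theta)=\overline{S(\theta)}=S(\theta)^{-1}$. For $\sigma\in\perm{n}$, put $\tv^\sigma=(\theta_{\sigma(1)},\dots,\theta_{\sigma(n)})$ and
\begin{equation}\label{eq:rep}
 (D_n(\sigma)g)(\tv)=S^\sigma(\tv)\,g(\tv^\sigma),\qquad
 S^\sigma(\tv)=\prod_{i<j,\ \sigma(i)>\sigma(j)}S(\theta_{\sigma(i)}-\theta_{\sigma(j)}).
\end{equation}
Thus $S^\sigma$ has one factor for each pair of variables that is out of order in $\tv^\sigma$. A pair that is reversed twice contributes $S(\theta)S(-\theta)=1$, so $D_n$ is a representation of $\perm{n}$. It acts on test functions, on distributions, and unitarily on $L^2(\R^n)$. Its invariant elements are called \emph{$S$-symmetric}, and $P_n^S=\frac1{n!}\sum_\sigma D_n(\sigma)$ projects onto them.

The antiunitary map $(Jh)(\ev)=\overline{h(\overleftarrow{\ev})}$ intertwines the actions of the transpositions $(j\ \ j+1)$ and $(n-j\ \ n-j+1)$. It therefore commutes with $P^S_n$.

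\subsection{Hilbert space and quadratic forms}\label{sec:forms}

The Hilbert space is $\Hil=\bigoplus_{n\ge0}\Hil_n$, with $\Hil_n=P_n^SL^2(\R^n)$ and $\Hil_0=\mathbb{C}\Omega$. Let $P^{\mathrm f}_N$ project onto particle numbers up to $N$.

We fix a smooth, increasing, subadditive function $\omega:[0,\infty)\to[0,\infty)$ and let $W$ be multiplication by $\exp\omega(\sum_j\cosh\theta_j)$. On $\Hil$, this is $e^{\omega(H/\mu)}$, where $H$ is the Hamiltonian and $\mu$ the mass. Let $\Hil^{\omega,\mathrm f}$ consist of the vectors of finite particle number in the domain of $W$. Then $\Q$ is the space of sesquilinear forms $A$ on $\Hil^{\omega,\mathrm f}\times\Hil^{\omega,\mathrm f}$ such that, for all $N$,
\[
 \|A\|^\omega_N:=\tfrac12\|P^{\mathrm f}_NW^{-1}AP^{\mathrm f}_N\|+\tfrac12\|P^{\mathrm f}_NAW^{-1}P^{\mathrm f}_N\|<\infty .
\]

It is enough to work on the spaces $\Hc_n:=P_n^S\D(\R^n)$. Indeed, $W\ge1$ commutes with $P^S_n$ and maps $\Hc_n$ onto itself, so $\Hc_n$ is dense in $\Hil_n\cap\Hil^{\omega,\mathrm f}$ for the norm $\|W\cdot\|$. With suprema over nonzero $\chi\in\Hc_m$ and $\psi\in\Hc_n$, set
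\begin{equation}\label{eq:block}
 |A|_{m,n}:=\frac12\sup\frac{|\scal{\chi}{A\psi}|}{\|W\chi\|\,\|\psi\|}+\frac12\sup\frac{|\scal{\chi}{A\psi}|}{\|\chi\|\,\|W\psi\|}.
\end{equation}
Then $\max_{m,n\le N}|A|_{m,n}\le\|A\|^\omega_N\le\sum_{m,n\le N}|A|_{m,n}$. By continuous extension, an element of $\Q$ is therefore the same as a family of forms on the spaces $\Hc_m\times\Hc_n$, its \emph{blocks}, with all $|A|_{m,n}$ finite. All series of forms below have only finitely many nonzero terms in each block.

For $\chi\in\Hc_{m+k}$ and $\lv\in\R^k$, we write $\chi_{\lv}:=\chi(\,\cdot\,,\lv)$ for the function obtained by fixing the last $k$ arguments. It lies in $\Hc_m$ and depends smoothly on $\lv$, with compact support. Since $\omega$ is increasing,
\begin{equation}\label{eq:slices}
 \int d\lv\,\|\chi_{\lv}\|^2=\|\chi\|^2,\qquad \int d\lv\,\|W\chi_{\lv}\|^2\le\|W\chi\|^2 .
\end{equation}

\subsection{Annihilation and creation operators}

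For $f\in\D(\R^{m+n})'$, $g\in\D(\R^m)$ and $h\in\D(\R^n)$, we abbreviate
\[
 f(g|h):=\int d\tv\,d\ev\;\overline{g(\tv)}\,f(\tv,\ev)\,h(\overleftarrow{\ev}).
\]
By the Schwartz kernel theorem, every continuous sesquilinear form on $\D(\R^m)\times\D(\R^n)$ arises in this way from a unique $f$. The norm of \cite{BC} on such distributions is
\[
 \|f\|^\omega_{m\times n}:=\frac12\sup_{g,h\neq0}\frac{|f(g|h)|}{\|Wg\|\,\|h\|}+\frac12\sup_{g,h\neq0}\frac{|f(g|h)|}{\|g\|\,\|Wh\|}.
\]
Let $\Sym f:=(P^S_m\otimes P^S_n)f$. Since $f(g|h)=\int f\,\overline{g\otimes Jh}$, and since $P^S_n$ is self-adjoint and commutes with $J$, we have
\begin{equation}\label{eq:sym}
 (\Sym f)(g|h)=f(P^S_mg\,|\,P^S_nh).
\end{equation}

The Zamolodchikov operators act on $\psi\in\Hc_n$ by $\zd(g)\psi=\sqrt{n+1}\,P^S_{n+1}(g\otimes\psi)$ and $z(\eta)\psi=\sqrt n\,\psi(\eta,\,\cdot\,)$. Accordingly, the integral of $f(\tv,\ev)$ against $\zd(\theta_1)\cdots\zd(\theta_m)z(\eta_1)\cdots z(\eta_n)$ is defined \cite[Sec.~2.3]{BC} as the form $z^{\dagger m}z^n(f)$ with
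\begin{equation}\label{eq:monomial}
 \scal{\chi}{z^{\dagger m}z^n(f)\psi}=\frac{\sqrt{(m+k)!\,(n+k)!}}{k!}\int d\lv\;f(\chi_{\lv}|\psi_{\lv})
 \qquad(\chi\in\Hc_{m+k},\ \psi\in\Hc_{n+k})
\end{equation}
for $k\ge0$, all other blocks being zero. By \eqref{eq:sym}, it depends only on $\Sym f$.

Finally, the \emph{matrix elements} of $A\in\Q$ are the distributions
\[
 K_{m,n}[A](\tv,\ev)=\scal{\zd(\theta_1)\cdots\zd(\theta_m)\Omega}{A\,\zd(\eta_n)\cdots\zd(\eta_1)\Omega}.
\]
Their precise meaning is
\begin{equation}\label{eq:K}
 K_{m,n}[A](g|h)=\sqrt{m!\,n!}\;\scal{P^S_mg}{A\,P^S_nh}.
\end{equation}
From \eqref{eq:sym}, and because $P_n^S$ is an orthogonal projection commuting with $W$, we read off that
\begin{equation}\label{eq:Kprop}
 \Sym K_{m,n}[A]=K_{m,n}[A],\qquad \|K_{m,n}[A]\|^\omega_{m\times n}=\sqrt{m!\,n!}\;|A|_{m,n}.
\end{equation}

\section{The operator expansion}\label{sec:expansion}

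We first introduce $\Phi$ and identify $e^{\Phi}$ with the normal-ordered series. We then identify $e^{-\Phi}$ with the sum over contractions.

\subsection{Spectator particles}

The rigorous version of \eqref{eq:idea} is as follows. For $X\in\Q$, $\chi\in\Hc_m$ and $\psi\in\Hc_n$, set
\begin{equation}\label{eq:Phi}
 \scal{\chi}{\Phi(X)\psi}:=\sqrt{mn}\int d\lambda\;\scal{\chi_\lambda}{X\psi_\lambda},
\end{equation}
which is read as $0$ if $mn=0$.

\begin{lemma}\label{lem:Phi}
The map $\Phi$ takes $\Q$ into itself, and $|\Phi(X)|_{m,n}\le\sqrt{mn}\,|X|_{m-1,n-1}$ for $m,n\ge1$. The series $e^{t\Phi}=\sum_k t^k\Phi^k/k!$ defines linear maps of $\Q$, and $e^{t\Phi}$ is inverse to $e^{-t\Phi}$.
\end{lemma}

\begin{proof}
By Cauchy-Schwarz and \eqref{eq:slices}, $\int d\lambda\,\|W\chi_\lambda\|\,\|\psi_\lambda\|\le\|W\chi\|\,\|\psi\|$, and likewise with $W$ on $\psi$. This gives the estimate for each of the two suprema in \eqref{eq:block}. The $(m,n)$ block of $\Phi^k(X)$ depends only on the $(m-k,n-k)$ block of $X$, and it vanishes for $k>\min(m,n)$. Hence the exponential series are finite sums in each block, and may be multiplied term by term.
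\end{proof}

Iterating \eqref{eq:Phi} and inserting \eqref{eq:K}, we obtain for $\chi\in\Hc_{m+k}$ and $\psi\in\Hc_{n+k}$,
\begin{equation}\label{eq:power}
 \scal{\chi}{\Phi^k(X)\psi}=\frac{\sqrt{(m+k)!\,(n+k)!}}{m!\,n!}\int d\lv\;K_{m,n}[X](\chi_{\lv}|\psi_{\lv}).
\end{equation}
Up to a factor, this is the definition of the monomials.

\begin{lemma}\label{lem:series}
For $X\in\Q$, each $z^{\dagger m}z^n(K_{m,n}[X])$ belongs to $\Q$, and
\[
 e^{\Phi}X=\sum_{m,n=0}^\infty\frac{1}{m!\,n!}\,z^{\dagger m}z^n\big(K_{m,n}[X]\big).
\]
\end{lemma}

\begin{proof}
Let $X_{m,n}\in\Q$ have the same $(m,n)$ block as $X$, and no other. Dividing \eqref{eq:power} by $k!$ and comparing with \eqref{eq:monomial} shows $z^{\dagger m}z^n(K_{m,n}[X])=m!\,n!\,e^{\Phi}X_{m,n}\in\Q$. Now sum over $m$ and $n$.
\end{proof}

\subsection{Contracted matrix elements}

A \emph{contraction} $C\in\mathcal{C}_{m,n}$ of length $|C|=k\ge0$ is a set of $k$ pairs $(l_j,r_j)\in\{1,\dots,m\}\times\{1,\dots,n\}$ in which the $l_j$ are distinct and the $r_j$ are distinct. We number the pairs so that $r_1<\dots<r_k$. Let $\hat\tv,\hat\ev$ arise from $\tv,\ev$ by omitting all $\theta_{l_j}$ and $\eta_{r_j}$, and put
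\begin{align}
 \delta_C&=\prod_{j=1}^k\delta(\theta_{l_j}-\eta_{r_j}),\notag\\
 S_C&=\prod_{j=1}^k\Big(\prod_{p>l_j}S(\theta_p-\theta_{l_j})\prod_{q<r_j}S(\theta_{l_j}-\eta_q)\Big)
 \prod_{i<j,\ l_i<l_j}S(\eta_{r_i}-\theta_{l_j}).\label{eq:SC}
\end{align}
The \emph{fully contracted matrix elements} of $A\in\Q$ are
\begin{equation}\label{eq:f}
 f^{[A]}_{m,n}(\tv,\ev):=\sum_{C\in\mathcal{C}_{m,n}}(-1)^{|C|}\,\delta_C\,S_C\;K_{m-|C|,n-|C|}[A](\hat\tv,\hat\ev).
\end{equation}
This is the definition of \cite[Sec.~3.1]{BC} with its abbreviations written out; our $r_j$ is called $r_j-m$ there. Each term is a tensor product of distributions in independent variables, multiplied by a smooth function. In such a function, the factor $\delta_C$ allows us to substitute $\theta_{l_j}$ and $\eta_{r_j}$ for each other.

\begin{proposition}\label{prop:contr}
For $A\in\Q$ and $k\ge0$,
\begin{equation}\label{eq:contr}
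 \frac1{k!}\,K_{m,n}[\Phi^k(A)](\tv,\ev)=\sum_{C\in\mathcal{C}_{m,n},\ |C|=k}\delta_C\,S_C\;K_{m-k,n-k}[A](\hat\tv,\hat\ev).
\end{equation}
In particular, $f^{[A]}_{m,n}=K_{m,n}[e^{-\Phi}A]$.
\end{proposition}

\begin{proof}
Both sides vanish for $k>\min(m,n)$. For the remaining $k$, consider the contraction $C_0=\{(m+1-j,\,j):1\le j\le k\}$ and the distribution
\[
 u(\tv,\ev):=\delta_{C_0}\;K_{m-k,n-k}[A](\theta_1,\dots,\theta_{m-k},\eta_{k+1},\dots,\eta_n).
\]
It satisfies $u(\chi|\psi)=\int d\lv\,K_{m-k,n-k}[A](\chi_{\lv}|\psi_{\lv})$ for $\chi\in\Hc_m$, $\psi\in\Hc_n$. By \eqref{eq:power}, \eqref{eq:K} and \eqref{eq:sym}, it follows that
\begin{equation}\label{eq:average}
 (m-k)!\,(n-k)!\;K_{m,n}[\Phi^k(A)]=m!\,n!\,\Sym u=\sum_{(\sigma,\rho)\in\perm{m}\times\perm{n}}\big(D_m(\sigma)\otimes D_n(\rho)\big)u .
\end{equation}

The group $\perm{m}\times\perm{n}$ acts transitively on the contractions of length $k$. The stabilizer $G$ of $C_0$ has order $k!\,(m-k)!\,(n-k)!$. It is generated by the permutations of $\hat\tv$ and of $\hat\ev$, and by the exchanges of two neighbouring contracted pairs. The former leave $u$ invariant under \eqref{eq:rep}, by \eqref{eq:Kprop}. An exchange of the pairs $j$ and $j+1$ multiplies $u$ by
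\[
 S(\theta_{m+1-j}-\theta_{m-j})\,S(\eta_{j+1}-\eta_j),
\]
which becomes $1$ on substituting $\theta_{m+1-j}=\eta_j$ and $\theta_{m-j}=\eta_{j+1}$. So $u$ is $G$-invariant, and the summand in \eqref{eq:average} depends only on $C=(\sigma,\rho)C_0$. Each $C$ occurs $|G|$ times, which accounts for all factorials.

It remains to evaluate the summand for one representative of each $C$. We take
\begin{equation}\label{eq:reps}
 \tv^\sigma=(\hat\tv,\theta_{l_1},\dots,\theta_{l_k}),\qquad \ev^\rho=(\eta_{r_k},\dots,\eta_{r_1},\hat\ev),
\end{equation}
so that $u(\tv^\sigma,\ev^\rho)=\delta_C\,K_{m-k,n-k}[A](\hat\tv,\hat\ev)$. In $\ev^\rho$, the pairs out of order are the $(\eta_{r_j},\eta_q)$ with $q<r_j$. In $\tv^\sigma$, they are the $(\theta_p,\theta_{l_i})$ with $p>l_i$, except when $p=l_j$ for some $j>i$. Hence
\[
 S^\sigma(\tv)\,S^\rho(\ev)=\prod_{j=1}^k\Big(\prod_{p>l_j}S(\theta_p-\theta_{l_j})\prod_{q<r_j}S(\eta_{r_j}-\eta_q)\Big)
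 \prod_{i<j,\ l_i<l_j}S(\theta_{l_i}-\theta_{l_j}).
\]
After the substitutions allowed by $\delta_C$, this is \eqref{eq:SC}, and \eqref{eq:contr} is proved. Multiplying by $(-1)^k$ and summing over $k$ gives the last statement.
\end{proof}

\subsection{Existence and uniqueness of the expansion}

We now obtain Theorem~3.8 of \cite{BC}, together with Propositions 3.3, 3.4 and 3.7 of that paper.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] Let $A\in\Q$. The distributions \eqref{eq:f} are $S$-symmetric in $\tv$ and in $\ev$, and
\[
 \|f^{[A]}_{m,n}\|^\omega_{m\times n}\le\sum_{k=0}^{\min(m,n)}\frac{m!\,n!}{k!\,\sqrt{(m-k)!\,(n-k)!}}\;\|A\|^\omega_{\max(m,n)} .
\]
\item[(ii)] For every $A\in\Q$, one has
\[
 A=\sum_{m,n=0}^\infty\frac1{m!\,n!}\,z^{\dagger m}z^n\big(f^{[A]}_{m,n}\big)
\]
as forms on $\Hil^{\omega,\mathrm f}\times\Hil^{\omega,\mathrm f}$. Each term lies in $\Q$, and only finitely many contribute to any matrix element.
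\item[(iii)] Let $g_{m,n}\in\D(\R^{m+n})'$ with $\|g_{m,n}\|^\omega_{m\times n}<\infty$ for all $m,n$. Then $B:=\sum_{m,n}z^{\dagger m}z^n(g_{m,n})/(m!\,n!)$ belongs to $\Q$, and $f^{[B]}_{m,n}=\Sym g_{m,n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X:=e^{-\Phi}A\in\Q$. By Prop.~\ref{prop:contr}, $f^{[A]}_{m,n}=K_{m,n}[X]$. Part (i) follows from \eqref{eq:Kprop} and the estimate in Lemma~\ref{lem:Phi}, applied $k$ times to $\Phi^k(A)$. By Lemma~\ref{lem:series}, the series in (ii) equals $e^{\Phi}X=A$.

For (iii), define $Y\in\Q$ by $\sqrt{m!\,n!}\,\scal{\chi}{Y\psi}=g_{m,n}(\chi|\psi)$ on $\Hc_m\times\Hc_n$. Then $K_{m,n}[Y]=\Sym g_{m,n}$ by \eqref{eq:K} and \eqref{eq:sym}. Lemma~\ref{lem:series} gives $B=e^{\Phi}Y\in\Q$, and so $f^{[B]}_{m,n}=K_{m,n}[e^{-\Phi}B]=K_{m,n}[Y]$.
\end{proof}

\section{Conclusions and outlook}\label{sec:outlook}

We have seen that the matrix elements of a form and its expansion coefficients are related by the mutually inverse maps $e^{\pm\Phi}$. The coefficients are themselves the matrix elements of a form in $\Q$, which explains their symmetry and their bounds. The inversion formula \cite[Prop.~3.5]{BC} is obtained in the same way: apply \eqref{eq:contr} to $e^{-\Phi}A$ and sum over $k$ without signs. Subadditivity of $\omega$ was never used.

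The explicit form of the scattering factors was needed only in Prop.~\ref{prop:contr}. Lemmas~\ref{lem:Phi} and~\ref{lem:series} rest on the fact that fixing the last argument of a wave function gives another wave function. This suggests taking $K_{m,n}[e^{-\Phi}A]$ as the definition of the coefficients in models with several particle species, where contraction sums involve ordered products of matrices. We have not pursued this here, nor have we revisited the results of \cite{BC} on space-time symmetries and warped convolutions.

\begin{thebibliography}{99}

\bibitem{Araki}
H.~Araki. A lattice of von Neumann algebras associated with the quantum theory of a free Bose field. \emph{J. Math. Phys.}, 4:1343--1362, 1963.

\bibitem{Berezin}
F.~A. Berezin. \emph{The Method of Second Quantization}. Academic Press, New York, 1966.

\bibitem{BC}
H.~Bostelmann and D.~Cadamuro. An operator expansion for integrable quantum field theories. \emph{J. Phys. A}, 46:095401, 2013. arXiv:1208.4763.

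\bibitem{BCchar}
H.~Bostelmann and D.~Cadamuro. Characterization of local observables in integrable quantum field theories. \emph{Commun. Math. Phys.}, 337:1199--1240, 2015. arXiv:1402.6127.

\bibitem{BCexplicit}
H.~Bostelmann and D.~Cadamuro. Towards an explicit construction of local observables in integrable quantum field theories. \emph{Ann. Henri Poincar\'e}, 20:3889--3926, 2019. arXiv:1806.00269.

\bibitem{Cadamuro}
D.~Cadamuro. \emph{A Characterization Theorem for Local Operators in Factorizing Scattering Models}. Ph.D. thesis, Universit\"at G\"ottingen, 2012. arXiv:1211.3583.

\bibitem{KK}
N.~Koutsonikos-Kouloumpis. \emph{Series Expansion for Operators Acting on Generalized Fock Spaces}. M.Sc. thesis, University of York, 2023.

\bibitem{Kummer}
H.~Kummer. $n$-representability problem for reduced density matrices. \emph{J. Math. Phys.}, 8:2063--2081, 1967.

\bibitem{Lashkevich}
M.~Y. Lashkevich. Sectors of mutually local fields in integrable models of quantum field theory. arXiv:hep-th/9406118, 1994.

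\bibitem{Lechner}
G.~Lechner. Construction of quantum field theories with factorizing S-matrices. \emph{Commun. Math. Phys.}, 277:821--860, 2008.

\bibitem{Lewin}
M.~Lewin. Geometric methods for nonlinear many-body quantum systems. \emph{J. Funct. Anal.}, 260:3535--3595, 2011. arXiv:1009.2836.

\bibitem{SchroerWiesbrock}
B.~Schroer and H.~W. Wiesbrock. Modular constructions of quantum field theories with interactions. \emph{Rev. Math. Phys.}, 12:301--326, 2000.

\bibitem{Smirnov}
F.~A. Smirnov. \emph{Form Factors in Completely Integrable Models of Quantum Field Theory}. World Scientific, Singapore, 1992.

\end{thebibliography}

\end{document}
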